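\documentclass[11pt,a4paper]{article}
\usepackage[top=27mm,bottom=27mm,left=22mm,right=22mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short explicit construction of near optimal frameproof codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Frameproof codes protect an innocent user of a fingerprinting scheme from being framed by a small coalition. Let $M_{c,l}(q)$ be the maximum size of a $c$-frameproof code of length $l$ over $q$ symbols. In 2003, Blackburn bounded $M_{c,l}(q)$ from above in terms of the Erd\H{o}s matching problem. In 2024, Liu, Ma, and Shangguan used the R\"odl nibble to prove that this bound is asymptotically tight for all fixed $c,l$ as $q\to\infty$. We give a short proof of their theorem that uses only counting and the factor theorem for polynomials. The codes are explicit, which answers a question from their paper, and the error term saves a power of $q$.
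\end{abstract}

\section{Introduction}

\noindent Write $[q]=\{1,\ldots,q\}$. A $q$-ary code of length $l$ is a set $\C\subseteq[q]^l$. A word $x$ is a \emph{descendant} of the words $y^1,\ldots,y^c$ if $x_i\in\{y^1_i,\ldots,y^c_i\}$ for each $i\in[l]$, and $\C$ is \emph{$c$-frameproof} if no codeword is a descendant of $c$ other codewords. The notion goes back to Boneh and Shaw \cite{BS}. When codewords serve as fingerprints of copies of some data, it guarantees that $c$ users cannot splice their copies into the copy of somebody else.

Throughout, $c,l\ge2$ are fixed, and $M_{c,l}(q)$ is the maximum size of a $q$-ary $c$-frameproof code of length $l$. Its growth in $q$ is governed by the following quantity, the subject of the Erd\H{o}s Matching Conjecture \cite{Erdos}.

\begin{definition}
For $l\ge t(\lambda+1)$, we write $m(l,t,\lambda)$ for the largest size of a family of $t$-subsets of $[l]$ in which no $\lambda+1$ members are pairwise disjoint.
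\end{definition}

Given $c$ and $l$, set
\begin{equation}\label{eq:par}
t=\lceil l/c\rceil,\qquad \lambda=l-c(t-1)-1,\qquad N=\binom lt,\qquad k=N-m(l,t,\lambda).
\end{equation}
Then $1\le t<l$ and $0\le\lambda\le c-1$. Hence $l\ge t(\lambda+1)$, and so $k\ge1$.

\begin{theorem}[Blackburn \cite{Blackburn}]\label{thm:upper}
With the notation \eqref{eq:par}, $M_{c,l}(q)\le\frac Nk\,q^t+\binom l{t-1}q^{t-1}$.
\end{theorem}

Blackburn asked whether $R_{c,l}=\lim_{q\to\infty}M_{c,l}(q)/q^t$ always equals $N/k$. Direct constructions confirmed this in the following cases:
\begin{itemize}
\item $l\equiv1\pmod c$, by Reed--Solomon codes \cite{CE,Blackburn};
\item $l\le c$, or $c=2$ and $l$ is even, or $(c,l)=(3,5)$ \cite{Blackburn};
\item $l=c+2$ and $c+1$ is a prime power \cite{CZ}.
\end{itemize}
The general case is the main theorem of Liu, Ma, and Shangguan.

\begin{theorem}[{\cite[Theorem 1.5]{LMS}}]\label{thm:LMS}
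For all $c,l\ge2$ and $\epsilon>0$ there is $q_0$ such that $M_{c,l}(q)\ge(1-\epsilon)\frac Nk\,q^t$ for every integer $q>q_0$.
\end{theorem}

Their proof adapts the induced packings of Frankl and F\"uredi \cite{FF} to multipartite hypergraphs. It applies the matching theorem of Frankl, R\"odl, and Pippenger \cite{Rodl,FR,PS} twice, with a random selection and concentration estimates in between. F\"uredi, Keszegh, and Manuel \cite[Theorem 7]{FKM} recently gave a streamlined proof of a multipartite induced packing theorem, from which Theorem~\ref{thm:LMS} also follows. That proof needs two random selections, Chernoff's bound, and the Pippenger--Spencer theorem. Both arguments thus rest on the nibble, and neither settles the following question.

\begin{question}[{\cite[Section 6]{LMS}}]\label{que}
Is the bound of Theorem~\ref{thm:LMS} attained by explicit codes for all $c$ and $l$?
\end{question}

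\subsection{Main result}

\noindent We prove Theorem~\ref{thm:LMS} and answer Question~\ref{que} with one construction.

\begin{theorem}\label{thm:main}
Let $c,l\ge2$, let $t,N,k$ be as in \eqref{eq:par}, and put $L=k\,t!\,(l-t)!\,(2^l)!$. For every integer $q\ge(L+1)^N$ there is an explicit $c$-frameproof code $\C\subseteq[q]^l$ with
\begin{equation}\label{eq:size}
|\C|\ge\left(1-\frac{Nt(L+1)}{q^{1/N}}\right)\frac Nk\,q^t.
\end{equation}
\end{theorem}

For $0<\epsilon<1$ this gives Theorem~\ref{thm:LMS} with $q_0=\lceil(Nt(L+1)/\epsilon)^N\rceil$. Together with Theorem~\ref{thm:upper}, it also gives a rate of convergence.

\begin{corollary}
For fixed $c,l\ge2$ we have $M_{c,l}(q)=\frac Nk\,q^t+O(q^{t-1/N})$. In particular, $R_{c,l}=N/k$.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses no probability and no existence theorem for matchings, designs, or primes. A codeword is a tuple of Reed--Solomon codewords, one for each $t$-set $S\subseteq[l]$. The two top coefficients of the $S$-th polynomial define a checksum that can be read from the coordinates in $S$. We prescribe all the checksums so that a codeword can share its entries on $S$ with another codeword only if its $S$-th checksum is zero.

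Several ingredients have precedents. The reduction in Section~\ref{sec:thm} is that of \cite{LMS}, which follows \cite{FF}. The zero checksum plays a role similar to that of the special symbol in the constructions of \cite{Blackburn,CZ}. Replacing points by vector spaces, and separating overlapping blocks by linear conditions, is the idea behind the block spreading method of Wilson \cite{Wilson} and Blanchard \cite{Blanchard} in design theory. Kuzjurin \cite{Kuzjurin} earlier replaced the nibble by an explicit construction for ordinary, non-induced packings. Our contribution is the construction in Section~\ref{sec:lem}.

\subsection{Outline of the paper}

\noindent Section~\ref{sec:pre} states the key lemma and recalls the factor theorem. Section~\ref{sec:thm} derives Theorem~\ref{thm:main} from the lemma, and Section~\ref{sec:lem} proves the lemma. Section~\ref{sec:con} discusses encoding and a further consequence.

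\section{Preliminaries}\label{sec:pre}

\subsection{Codes and hypergraphs}

\noindent We identify a $t$-uniform hypergraph on $[l]$ with its edge set $\F\subseteq\binom{[l]}t$. A \emph{copy} of $\F$ is its image $\pi(\F)$ under a permutation $\pi$ of $[l]$. Two words $x,y$ \emph{agree on} $T\subseteq[l]$ if $x_i=y_i$ for all $i\in T$. The following lemma is an explicit counterpart of the packing lemma \cite[Lemma 2.7]{LMS}, phrased for codes.

\begin{lemma}\label{lem:key}
Let $1\le t<l$ and let $\F\subseteq\binom{[l]}t$ be nonempty. Put $N=\binom lt$, $k=|\F|$, and $L=k\,t!\,(l-t)!\,(2^l)!$. For every integer $q\ge(L+1)^N$ one can construct a code $\C\subseteq[q]^l$ satisfying \eqref{eq:size}, and a copy $\F_x$ of $\F$ for each $x\in\C$, such that for all distinct $x,y\in\C$:
\begin{enumerate}
\item[\rm(i)] $x$ and $y$ agree in at most $t$ coordinates;
\item[\rm(ii)] if $x$ and $y$ agree on a $t$-set $T$, then $T\notin\F_x$.
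\end{enumerate}
\end{lemma}

\subsection{Polynomials}

\noindent To avoid any appeal to the distribution of primes, we work over the ring $\Z_n$ of integers modulo $n$.

\begin{fact}\label{fact}
Let $g\in\Z_n[X]$ have degree at most $t$, and suppose that $g$ vanishes at $s$ points $\beta_1,\ldots,\beta_s$ whose pairwise differences are invertible. If $s=t$, then $g=\delta\prod_{i=1}^t(X-\beta_i)$, where $\delta$ is the coefficient of $X^t$ in $g$. If $s>t$, then $g=0$.
\end{fact}

\begin{proof}
Division by $X-\beta_1$ gives $g=(X-\beta_1)g_1$. For $i>1$ we have $g_1(\beta_i)=0$, because $\beta_i-\beta_1$ is invertible. By induction, $g$ is a multiple of the monic polynomial $\prod_{i=1}^s(X-\beta_i)$. Now compare degrees.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:thm}

\noindent Choose $\A\subseteq\binom{[l]}t$ of size $m(l,t,\lambda)$ with no $\lambda+1$ pairwise disjoint members, and let $\C$ be the code given by Lemma~\ref{lem:key} for $\F=\binom{[l]}t\setminus\A$. As $|\F|=k$, the bound \eqref{eq:size} holds.

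Suppose that $x\in\C$ is a descendant of $y^1,\ldots,y^c\in\C\setminus\{x\}$. Split $[l]$ into disjoint, possibly empty, sets $T_1,\ldots,T_c$ such that $x$ and $y^s$ agree on $T_s$. By (i), each $T_s$ has at most $t$ elements. Since $l=c(t-1)+\lambda+1$, at least $\lambda+1$ of them have exactly $t$ elements. By (ii), these disjoint $t$-sets all lie in $\binom{[l]}t\setminus\F_x$. This family is a copy of $\A$, a contradiction. So $\C$ is $c$-frameproof. \qed

\section{Proof of Lemma~\ref{lem:key}}\label{sec:lem}

\noindent Let $n$ be the largest integer with $n\equiv1\pmod L$ and $n^N\le q$. Then $n\ge L+1$ and $n>q^{1/N}-L$. Write $\Omega=\binom{[l]}t$. Our alphabet is $\Z_n^\Omega$, which has $n^N\le q$ elements and so may be identified with a subset of $[q]$.

For $i\in[l]$ and $S\in\Omega$, put $\alpha_i=2^{i-1}$ and $\sigma_S=\sum_{i\in S}\alpha_i$. The differences $\alpha_i-\alpha_{i'}$ for $i\ne i'$, and $\sigma_S-\sigma_T$ for $S\ne T$, are nonzero integers of absolute value less than $2^l$. They therefore divide $n-1$, and so are invertible in $\Z_n$.

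\paragraph{The checksums.}
Each $S\in\Omega$ lies in $\pi(\F)$ for exactly $d=k\,t!\,(l-t)!$ permutations $\pi$ of $[l]$. Run through all $l!$ permutations $(n-1)/d$ times, writing down $\pi(\F)$ each time. This gives a list $\F_1,\ldots,\F_J$ of copies of $\F$, where
\[
J=\frac{n-1}d\,l!=\frac Nk\,(n-1),
\]
and each $S\in\Omega$ lies in exactly $n-1$ terms of the list. Number the occurrences of $S$ by $1,\ldots,n-1$. Let $u^j_S\in\Z_n$ be the number given to the occurrence of $S$ in $\F_j$, and let $u^j_S=0$ if $S\notin\F_j$. No nonzero number is used twice for the same $S$, so
\begin{equation}\label{eq:label}
\text{if $j\ne j'$ and $u^j_S=u^{j'}_S$, then $S\notin\F_j$.}
\end{equation}
In particular, the vectors $u^j=(u^j_S)_{S\in\Omega}$ are distinct, because each $\F_j$ is nonempty.

\paragraph{The code.}
Consider tuples $f=(f_S)_{S\in\Omega}$ of polynomials
\[
f_S=a_SX^t+b_SX^{t-1}+\cdots\in\Z_n[X]
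\]
of degree at most $t$. Say that $f$ has \emph{type $j$} if
\begin{equation}\label{eq:type}
\sum_{S\in\Omega}a_S=0\qquad\text{and}\qquad b_S+\sigma_Sa_S=u^j_S\quad\text{for all }S\in\Omega.
\end{equation}
A tuple has at most one type, as the $u^j$ are distinct. To a tuple $f$ of type $j$ we assign the word $x$ and the copy $\F_x$ given by
\[
x_i=\big(f_S(\alpha_i)\big)_{S\in\Omega}\quad(i\in[l]),\qquad \F_x=\F_j.
\]
Let $\C$ consist of all these words, for all $j\in[J]$.

\paragraph{Properties (i) and (ii).}
Let $f\ne f'$ be tuples of types $j$ and $j'$, with words $x$ and $y$. If $x$ and $y$ agreed in $t+1$ coordinates, then Fact~\ref{fact} would give $f_S=f'_S$ for all $S$. This proves (i). Since $l>t$, it also shows that distinct tuples give distinct words, so $\F_x$ is well defined.

Now suppose that $x$ and $y$ agree on $T\in\Omega$. Write $a'_S,b'_S$ for the top coefficients of $f'_S$, and put $\delta_S=a_S-a'_S$. By Fact~\ref{fact},
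\begin{equation}\label{eq:diff}
f_S-f'_S=\delta_S\prod_{i\in T}(X-\alpha_i)\qquad\text{for all }S\in\Omega.
\end{equation}
The coefficient of $X^{t-1}$ gives $b_S-b'_S=-\sigma_T\delta_S$, and so by \eqref{eq:type},
\begin{equation}\label{eq:key}
u^j_S-u^{j'}_S=(\sigma_S-\sigma_T)\,\delta_S\qquad\text{for all }S\in\Omega.
\end{equation}
If $j=j'$, then \eqref{eq:key} forces $\delta_S=0$ for every $S\ne T$. As $\sum_S\delta_S=0$, also $\delta_T=0$, and \eqref{eq:diff} yields $f=f'$, a contradiction. Hence $j\ne j'$. Taking $S=T$ in \eqref{eq:key} gives $u^j_T=u^{j'}_T$, so $T\notin\F_j=\F_x$ by \eqref{eq:label}. This proves (ii).

\paragraph{The size.}
For a given type there are $n^{N-1}$ choices of $(a_S)_{S\in\Omega}$. These determine the $b_S$, and the remaining $N(t-1)$ coefficients are free. Therefore
\[
|\C|=J\,n^{Nt-1}=\frac Nk\,(n-1)\,n^{Nt-1}\ge\frac Nk\,(n-1)^{Nt}\ge\frac Nk\,q^t\left(1-\frac{L+1}{q^{1/N}}\right)^{Nt},
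\]
where the last step uses $n-1\ge q^{1/N}-L-1\ge0$. Bernoulli's inequality now gives \eqref{eq:size}. \qed

\section{Concluding remarks}\label{sec:con}

\noindent The construction needs one extremal family $\A$, but no information about its structure. This family does not depend on $q$, so a finite search finds it once for each pair $c,l$. If the permutations are always run through in the same order and occurrences are numbered from left to right, then $u^{j+l!}_S=u^j_S+d$ whenever $S\in\F_j$ and $j+l!\le J$. A codeword is thus computed from its type and its $Nt-1$ free coefficients by $O_{c,l}(1)$ arithmetic operations on integers with $O_{c,l}(\log q)$ bits.

Since Lemma~\ref{lem:key} allows any $\F$, it also gives a short proof of the induced packing theorem of Frankl and F\"uredi \cite{FF}. Let $\F$ be a $t$-uniform hypergraph on $[h]$ with $k\ge1$ edges, and let $v$ be large. Fix $l>h$, regard $\F$ as a hypergraph on $[l]$, and apply the lemma with $q=\lfloor v/l\rfloor$. For $x\in\C$, write $\F_x=\pi_x(\F)$ and place a copy of $\F$ in $[l]\times[q]$ through the map $i\mapsto(\pi_x(i),x_{\pi_x(i)})$, $i\in[h]$. By (i) and (ii), two of these copies share at most $t$ vertices, and if they share $t$ vertices, then these form an edge of neither copy. The copies use at most $v$ vertices in total, and as $v\to\infty$ their number is
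\[
(1-o(1))\,\frac1k\binom vt\prod_{i=0}^{t-1}\Big(1-\frac il\Big).
\]
Taking $l$ large brings the product arbitrarily close to $1$, which is the assertion of that theorem.

Finally, our lower bound and Theorem~\ref{thm:upper} differ by $O(q^{t-1/N})$, whereas for $l\le c$ the exact value $M_{c,l}(q)=l(q-1)$ from \cite{Blackburn} has a deficit of order $q^{t-1}$. This suggests the following question.

\begin{question}
Is $M_{c,l}(q)=\frac Nk\,q^t+O(q^{t-1})$ for all fixed $c,l\ge2$?
\end{question}

{\small
\begin{thebibliography}{99}

\bibitem{Blackburn} S.~R. Blackburn. Frameproof codes. \emph{SIAM J. Discrete Math.}, 16:499--510, 2003.

\bibitem{Blanchard} J.~L. Blanchard. A construction for orthogonal arrays with strength $t\ge3$. \emph{Discrete Math.}, 137:35--44, 1995.

\bibitem{BS} D.~Boneh and J.~Shaw. Collusion-secure fingerprinting for digital data. \emph{IEEE Trans. Inform. Theory}, 44:1897--1905, 1998.

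\bibitem{CZ} Y.~M. Chee and X.~Zhang. Improved constructions of frameproof codes. \emph{IEEE Trans. Inform. Theory}, 58:5449--5453, 2012.

\bibitem{CE} G.~Cohen and S.~Encheva. Efficient constructions of frameproof codes. \emph{Electron. Lett.}, 36:1840--1842, 2000.

\bibitem{Erdos} P.~Erd\H{o}s. A problem on independent $r$-tuples. \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, 8:93--95, 1965.

\bibitem{FF} P.~Frankl and Z.~F\"uredi. Colored packing of sets. \emph{Ann. Discrete Math.}, 34:165--177, 1987.

\bibitem{FR} P.~Frankl and V.~R\"odl. Near perfect coverings in graphs and hypergraphs. \emph{European J. Combin.}, 6:317--326, 1985.

\bibitem{FKM} Z.~F\"uredi, B.~Keszegh, and P.~Manuel. Forbidden stars in multidimensional $0$-$1$ matrices and visibility of lattice points. arXiv:2608.24278, 2026.

\bibitem{Kuzjurin} N.~N. Kuzjurin. Explicit constructions of R\"odl's asymptotically good packings and coverings. \emph{Combin. Probab. Comput.}, 9:265--276, 2000.

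\bibitem{LMS} M.~Liu, Z.~Ma, and C.~Shangguan. Near optimal constructions of frameproof codes. arXiv:2402.07711, 2024. Published as \emph{Near optimal probabilistic constructions of frameproof codes}; our references are to the arXiv version.

\bibitem{PS} N.~Pippenger and J.~Spencer. Asymptotic behavior of the chromatic index for hypergraphs. \emph{J. Combin. Theory Ser. A}, 51:24--42, 1989.

\bibitem{Rodl} V.~R\"odl. On a packing and covering problem. \emph{European J. Combin.}, 6:69--78, 1985.

\bibitem{Wilson} R.~M. Wilson. Constructions and uses of pairwise balanced designs. In \emph{Combinatorics}, Math. Centre Tracts 55, pages 18--41. Mathematisch Centrum, Amsterdam, 1974.

\end{thebibliography}
}

\end{document}
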